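\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\F}{\mathbb F_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\bi}{\mathbf i}
\newcommand{\stt}{\mathsf t}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\SPP}{\mathsf{SPP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\sP}{\#\mathsf P}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Arr}{Arr}

\title[Decomposition numbers and polynomial space]{Decomposition numbers,\\ staircase partitions,\\ and polynomial space}
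\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every fixed prime $p$, we prove that computing the formal characters of the simple modules of the symmetric groups in characteristic $p$ is $\PSPACE$-complete. We also prove that the $p$-decomposition numbers have a signed combinatorial interpretation if and only if $\PSPACE=\SPP$. In particular, no counting formula expresses the $2$-decomposition numbers through split Kronecker squares, unless polynomial space collapses to the counting hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

The decomposition problem asks for the composition factors of the Specht modules of the symmetric group $S_n$ in characteristic $p$, that is, for the multiplicities in
\begin{equation}\label{dec}
\textstyle[S^\la]=\sum_\mu d_{\la\mu}[D^\mu].
\end{equation}
Here $\mu$ runs over the $p$-regular partitions of $n$. Knowing these numbers is equivalent to knowing the \emph{formal characters} of the simple modules: the dimensions of the simultaneous generalised eigenspaces $D^\mu_\bi$ of the Jucys--Murphy elements, for $\bi\in\F^n$.

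Bessenrodt and Bowman \cite[Section 3]{BB} connected this problem with the Kronecker problem. If $sg(\la,\nu)$ and $ag(\la,\nu)$ are the multiplicities of $[\nu]$ in the symmetric and alternating squares of the ordinary character $[\la]$, then for $p=2$ they obtain the relations
\[
\textstyle d_{\la\mu}=\sum_\nu\bigl(sg(\la,\nu)-ag(\la,\nu)\bigr)d_{\nu\mu}.
\]
One would like to go further and find a formula for $d_{\la\mu}$ in terms of such characteristic zero data, or in terms of tableaux. We determine exactly what the existence of a tableau formula would mean. Throughout, $p$ is an arbitrary \emph{fixed} prime, and a partition is given by its Young diagram.

\subsection{The complexity of simple characters}
The formal character of a Specht module counts standard tableaux. The formal character of a simple module can carry out any computation that uses polynomial memory.

\begin{thmA}
The function $(\mu,\bi)\mapsto\dim D^\mu_\bi$ is computable in polynomial space, and it is $\PSPACE$-hard under polynomial-time Turing reductions.
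\end{thmA}

\subsection{Combinatorial interpretations}
As in \cite{Pak}, a \emph{combinatorial interpretation} of a function means membership of $\sP$: the function counts objects of polynomial size that can be recognised in polynomial time. Counting with signs gives the class $\GapP$. Ordinary characters and Kronecker coefficients lie in $\GapP$ \cite{BI}, so the Kronecker problem asks only for the removal of signs. For decomposition numbers there is an obstruction even when signs are allowed. Recall that $\SPP$ is the class of languages whose indicator function is in $\GapP$. It is contained in both $\PP$ and $\oplus\mathsf P$, and is expected to be far smaller than $\PSPACE$.

\begin{thmB}
The function $(\la,\mu)\mapsto d_{\la\mu}$ lies in $\GapP$ if and only if $\PSPACE=\SPP$. Moreover, if it lies in $\GapP^{O}$ for some oracle $O$, then $\PSPACE\subseteq\SPP^{O}$.
\end{thmB}

The second statement applies to exponentially long signed sums of products of characteristic zero multiplicities.

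\begin{corC}
Suppose that $d_{\la\mu}$ has a signed combinatorial interpretation in which ordinary character values, Kronecker coefficients, and the coefficients $sg$ and $ag$ may be used at no cost. Then $\PSPACE=\PP^{\PP}$.
\end{corC}

\subsection{Staircases and Grassmannians}
These results rest on a character formula for certain simple modules near the staircase $\rho_k=(k,\dots,2,1)$. Let $\mathcal G=\prod_{i=1}^l{\rm Gr}(a_i,\C^{d_i})$, with tautological subbundles $\mathcal S_i$ and quotient bundles $\mathcal Q_i$. For integers $g_1,\dots,g_{l-1}\ge0$ put
\[
\omega=\prod_{i=1}^{l-1}c_{\rm top}\bigl(\Hom(\mathcal S_{i+1},\mathcal Q_i)\bigr)^{g_i}\in H^*(\mathcal G;\F).
\]
By the \emph{rank} of a cohomology class we mean the rank of multiplication by it.

\begin{thmD}
In time polynomial in $\sum d_i+\sum g_i$ one can compute a partition $\mu$, a word $\bi$ and a positive integer $F$ such that $\dim D^\mu_\bi=F\cdot\rk\omega$. The module $D^\mu$ is a composition factor of $S^\la$, where $\la$ is obtained from some $(p-1)\rho_k$ by adding at most $p$ boxes to each row.
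\end{thmD}

We prove Theorem D in Section \ref{sec:rib}. In Section \ref{sec:frob} we use the Frobenius map to encode the ranks of exponentially large matrices in $\rk\omega$. The remaining results follow in Section \ref{sec:main}.

\subsection{Existing literature on the difficulty of decomposition numbers}
Williamson \cite{W} realised structure constants of Schubert calculus as $1\times1$ intersection forms, in the sense of \cite{JMW}, and so disproved the James conjecture. The idea of reading modular multiplicities from an Euler class is taken from his work. His application to symmetric groups lets $p$ grow, whereas we fix $p$ and need forms of exponential size. Riche and Williamson \cite{RW} express tilting characters, and hence the numbers $d_{\la\mu}$, through the $p$-canonical basis, which is itself computed from ranks of intersection forms.

Hardness results for Kronecker coefficients and ordinary characters appear in \cite{BI,IPP}. Littlewood--Richardson coefficients are $\sP$-complete \cite{Pan}, and they occur as decomposition numbers when $p$ exceeds the weight of the block \cite{CT}. All of these quantities lie in $\GapP$. The ranks in Section \ref{sec:frob} are dimensions of spaces of partial derivatives, in the divided power sense; for general polynomials in characteristic zero such dimensions were shown to be $\sP$-hard in \cite{GKPT}.

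Our ribbons are the cuspidal ribbons of \cite{Aetal}, and the lattice in Section \ref{sec:rib} imitates the polynomial representation of a quiver Hecke algebra \cite{VV}. The reflection argument there follows the ideas of \cite{Sc,TW}. No knowledge of quiver Hecke algebras is needed below.

\section{Preliminaries}

\subsection{Partition combinatorics}
The box $(i,j)$ has content $j-i$. Its residue is its content modulo $p$, and we order the residues $0<1<\dots<p-1$. The abacus of $\la$ has beads in positions $\la_i-i$. A partition with $b_i$ boxes of residue $i$ has $p$-weight
\begin{equation}\label{wt}
\textstyle b_0-\frac12\sum_{i\in\mathbb Z/p}(b_i-b_{i+1})^2\ \ge0,
\end{equation}
with equality exactly for $p$-cores \cite{Fa}. A $p$-core is determined by its residue content $(b_i)$, and its Specht module is simple and projective. For symmetric functions we follow \cite{Mac}, and $f[Z]$ denotes plethystic evaluation at an integer combination $Z$ of variables.

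\subsection{Representations of symmetric groups}
Let $\HH_n$ be the degenerate affine Hecke algebra over the $p$-adic integers $\Zp$. It is generated by $S_n$ and commuting elements $X_1,\dots,X_n$, with $X_{i+1}s_i=s_iX_i+1$. It acts on $S_n$-modules through the Jucys--Murphy elements. On all our modules the $X_i$ have integer eigenvalues. Their residues give a decomposition $M=\bigoplus M_\bi$ into \emph{weight spaces}, whose projections are polynomials in the $X_i$. We use the following facts from \cite[Chapters 4, 5, 9 and 11]{K}.
\begin{enumerate}
\item[(H1)] The formal characters of the simple modules are linearly independent. The formal character of ${\rm ind}(M\boxtimes M')$ is the shuffle product of those of $M$ and $M'$.
\item[(H2)] Over $\F$ there is one simple $\HH_a$-module of weight $(i,\dots,i)$, and it restricts to the regular $S_a$-module. So if a standard Young subgroup $G$ fixes $\bi$, then $M_\bi$ is free over $G$, both for $\F$-modules and for $\Zp$-lattices. In particular $M_\bi^G=(\sum_{g\in G}g)M_\bi$.
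\item[(H3)] The operators $e_i,f_i$ of $i$-restriction and $i$-induction define integrable actions of $\widehat{\mathfrak{sl}}_p$ on the ordinary and modular Grothendieck groups, compatible with reduction modulo $p$. If $D$ is simple and $a$ is maximal with $e_i^aD\ne0$, then $e_i^a[D]=a!\,[\tilde e_i^aD]$, and likewise for $f_i$. The crystal operators $\tilde e_i,\tilde f_i$ act on labels by removing and adding good boxes.
\end{enumerate}

For a $p$-core $\nu$, let $M_\nu$ be the sum of the weight spaces whose first $|\nu|$ letters have the residue content of $\nu$.

\begin{lem}\label{core}
If $D$ is a simple $\F S_n$-module, then $D_\nu$ is zero or has the form $S^\nu\boxtimes L$ for a simple $\HH_{n-|\nu|}$-module $L$.
\end{lem}

\begin{proof}
Take a simple submodule $S^\nu\boxtimes L$ of $D_\nu$. Then $D$ is a quotient of $I={\rm ind}(S^\nu\boxtimes L)$, so it suffices to show that only trivial shuffles contribute to $I_\nu$. Any contributing shuffle exchanges a suffix of a weight of $S^\nu$ with a prefix of a weight of $L$ having the same residue content $\beta$. If $b$ is the residue content of $\nu$, then both $b+\beta$ and $b-\beta$ are residue contents of partitions. By \eqref{wt} their $p$-weights sum to $-\sum(\beta_i-\beta_{i+1})^2$, so all $\beta_i$ are equal. Now $b-\beta$ has $p$-weight $-\beta_0$, and so $\beta=0$.
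\end{proof}

\subsection{Counting classes}
The class $\GapP$ is closed under subtraction, under uniform sums of exponentially many terms, under uniform products of polynomially many terms, and under $f\mapsto\binom f2$. These statements hold relative to every oracle \cite{FFK}.

\section{Simple characters: Ribbons and flag varieties}\label{sec:rib}

\subsection{Ribbons}
The partition $\kappa=(p-1)\rho_k$ is a $p$-core. It has an addable box in each of its first $k+1$ rows, and all of these have residue $-k$. To add a \emph{ribbon} $A$ of \emph{height} $r$, choose $r+1$ consecutive rows among these, add one box to the top row, and add $p$ boxes to each of the others. The contents of $A$ form an interval $z(A),\dots,z(A)+pr$. On the abacus, one bead moves from $z(A)-1$ to $z(A)+pr$.

Fix $r_1\ge\dots\ge r_J\ge1$, and let $k$ be the least multiple of $p$ with $k\ge\sum(r_j+1)$. Form $\la$ by adding ribbons of these heights to $\kappa$ in disjoint sets of rows, and put $\theta=\la\setminus\kappa$. Each $z(A)$ is divisible by $p$, and the contents in $\theta$ are distinct. If two contents differ by one, then the boxes are adjacent, and the one of smaller residue comes first in every standard tableau.

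A set $C\subseteq\{1,\dots,J-1\}$ cuts the list $r_1,\dots,r_J$ into segments. For each segment, write down the residues of the boxes of the corresponding ribbons in weakly increasing order. Let $\bi(C)$ be the concatenation of these words, and let $S_C$ be the Young subgroup that permutes each maximal constant block of $\bi(C)$. An \emph{arrangement} distributes the ribbons among the segments so that each segment receives the heights it lists. Let $\Arr(C)$ be the set of arrangements.

\begin{lem}\label{arr}
The $S_C$-orbits of standard $\theta$-tableaux with residue word $\bi(C)$ correspond to the elements of $\Arr(C)$.
\end{lem}

\begin{proof}
Consider the boxes filled before the cut after $r_a$. There are $r_1+\dots+r_a$ of residue $p-1$, and $a$ more than this of residue $0$. A box of residue $p-1$ must follow the boxes of residue $0$ in its own row and in the row above. Hence every ribbon that has been started contributes at least one to the excess, and at most $a$ ribbons have been started. Counting boxes of residue $p-1$ now shows that exactly $a$ ribbons, of heights $r_1,\dots,r_a$, have been completely filled. Conversely, filling each segment of an arrangement in order of residue gives a standard tableau.
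\end{proof}

For a module $M$ over $\F S_{|\la|}$, let $m_C(M)$ be the dimension of the part of $M_\kappa$ on which the last $|\theta|$ letters form $\bi(C)$, divided by $|S_C|\dim S^\kappa$. This is additive on exact sequences, and it is an integer by (H2).

If the height $r$ occurs $d$ times, take the variety of flags in $\C^d$ whose $j$th successive quotient $\mathcal E_{r,j}$ has rank equal to the number of occurrences of $r$ in segment $j$. Let $\mathcal F_C$ be the product of these varieties, and put
\[
\omega_C=\prod_j\prod_{r>r'}c_{\rm top}\bigl(\Hom(\mathcal E_{r',j},\mathcal E_{r,j})\bigr)^{r-r'-1}\in H^*(\mathcal F_C;\F).
\]
Finally let $B=\{a:r_a>r_{a+1}\}$. Then $m_B(S^\la)=|\Arr(B)|=1$, so exactly one composition factor $D$ of $S^\la$ has $m_B(D)\ne0$, and it occurs once.

\begin{thm}\label{flag}
For every $C$ we have $m_C(D)=\rk\omega_C$.
\end{thm}

\subsection{An integral seminormal form}
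For distinct integers $c,c'$ set
\[
w(c,c')=1-\frac1{(c'-c)^2},\qquad 1-\frac1{c'-c},\qquad\text{or}\qquad1,
\]
according as the residue of $c$ is less than, equal to, or greater than that of $c'$. Let $V$ be the space of $\mathbb Q_p$-valued functions on the standard $\theta$-tableaux. Write $c_i=c_i(\stt)$ for the content of the entry $i$ of $\stt$, and define
\begin{equation}\label{semi}
(X_if)(\stt)=c_if(\stt),\qquad (s_if)(\stt)=\frac{f(\stt)}{c_{i+1}-c_i}+w(c_i,c_{i+1})f(s_i\stt).
\end{equation}
Note that $w(c_i,c_{i+1})=0$ whenever $s_i\stt$ is not standard. The rational numbers $\gamma(\stt)=\prod_{i<j}w(c_j,c_i)$ are positive, and rescaling by $\gamma^{1/2}$ turns \eqref{semi} into Young's orthogonal form. Thus $V$ is the skew Specht module for $\HH=\HH_{|\theta|}$, and $(S^\la)_\kappa\cong S^\kappa\boxtimes V$ in characteristic zero. The generators of $\HH$ are self-adjoint for the form $\sum_\stt f(\stt)g(\stt)\gamma(\stt)$.

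\begin{lem}
The $\Zp$-algebra of functions $\Lambda=\Zp[c_1,\dots,c_{|\theta|}]\subseteq V$ is stable under $\HH$.
\end{lem}

\begin{proof}
Since $\Lambda$ is finite over $\Zp$, it contains the indicator of each residue word and the inverse of each of its unit-valued elements. Let $f$ be given by a polynomial $P$ on the word $\bi$, and be zero elsewhere. If $s_i\bi=\bi$, then $s_if$ is given by the polynomial $P^{s_i}+(P-P^{s_i})/(c_{i+1}-c_i)$. Otherwise $c_{i+1}-c_i$ is a unit on both $\bi$ and $s_i\bi$. In that case $s_if$ equals $P/(c_{i+1}-c_i)$ on $\bi$ and $w(c_i,c_{i+1})P^{s_i}$ on $s_i\bi$.
\end{proof}

For distinct ribbons put $W(A,A')=\prod w(c',c)$, over all contents $c$ of $A$ and $c'$ of $A'$.

\begin{lem}\label{W}
Let $A,A'$ have heights $r\ge r'$, and put $\delta=z(A')-z(A)$. Up to a product of factors $(\delta+j)^{\pm1}$ with $p\nmid j$, determined by $r$ and $r'$, we have
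\[
W(A,A')=\delta^{-1}\ \text{ if }r=r',\qquad W(A,A')=\prod_{j=1}^{r-r'-1}(\delta-pj)\ \text{ if }r>r'.
\]
\end{lem}

\begin{proof}
Record a factor $\delta+pj$ as $\tau^j$, and put $a_s=\sum_{j=0}^{s-1}\tau^{-j}$ and $b_s=\sum_{j=0}^{s-1}\tau^j$. Such factors in the denominator come from pairs of equal residue, and give $a_{r+1}b_{r'+1}+(p-1)a_rb_{r'}$. In the numerator they come from the residue pairs $(1,0)$, $(p-1,0)$, and $(i+1,i)$ for $1\le i\le p-2$. These give $(1+\tau^{-1})a_rb_{r'+1}+(p-2)a_rb_{r'}$; when $p=2$, the pair $(1,0)$ supplies two factors. The difference is
\[
(a_r-1)b_{r'+1}-a_rb_{r'}=\tau^{r'}a_r-b_{r'+1}.
\]
This is $-1$ if $r=r'$, and $\sum_{j=1}^{r-r'-1}\tau^{-j}$ if $r>r'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flag}]
\emph{Invariant vectors.} Let $\Sigma_C$ be the sum of the elements of $S_C$, and let $V^C$ be the space of $S_C$-invariants in $V_{\bi(C)}$. By \eqref{semi} and Lemma \ref{arr}, $V^C$ is the space of functions on $\Arr(C)$. The average of $\prod_{i<j}(1+(c_j-c_i)^{-1})$ over all orderings of its variables is $1$. So the average of $\gamma$ over the orbit of an arrangement $\pi$ is
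\[
\gamma_C(\pi)=\prod W(A,A'),
\]
taken over the pairs with $A$ in an earlier segment than $A'$. Let $\langle\ ,\ \rangle$ be the invariant form divided by the constant $\gamma_B$. If $f=\Sigma_Cf'$ with $f'\in V_{\bi(C)}$, and $g\in V^C$, then
\begin{equation}\label{form}
(f,g)_C:=\langle f',g\rangle=\sum_{\pi\in\Arr(C)}f(\pi)g(\pi)\gamma_C(\pi)/\gamma_B.
\end{equation}

\emph{The simple module.} Let $v\in V^B$ be the function $1$, and put $\NN=\HH v\subseteq\Lambda$. By (H2) we can write $v=\Sigma_Bv'$ with $v'\in\NN_{\bi(B)}$, and then $\langle v',v\rangle=1$. Since $\Sigma_B\Lambda_{\bi(B)}=\Zp v$, we get $\langle\Lambda,v\rangle\subseteq\Zp$, and hence
\begin{equation}\label{int}
\langle\Lambda,\NN\rangle\subseteq\Zp.
\end{equation}
A proper submodule $U$ of $\NN/p\NN$ does not contain $v$, so $\Sigma_BU_{\bi(B)}=0$. Therefore $U$ is orthogonal to $v$, and so to all of $\NN/p\NN$. It follows that the quotient $L$ of $\NN/p\NN$ by the radical of the form is simple. It is the composition factor of the reduction of $V$ that has the weight $\bi(B)$, so $D_\kappa\cong S^\kappa\boxtimes L$ by Lemma \ref{core}. By (H2), $m_C(D)$ is the rank of $\Sigma_C$ on $L_{\bi(C)}$. Equivalently, it is the rank modulo $p$ of $(\ ,\ )_C$ on $\NN\cap V^C$.

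\emph{Cohomology.} For each height and segment, consider the elementary symmetric functions of the numbers $z(A)$, for $A$ of that height in that segment. Let $R$ be the $\Zp$-algebra of functions on $\Arr(C)$ that they generate. This is the torus-equivariant cohomology of $\mathcal F_C$, with the equivariant parameters specialised to the distinct multiples $z(A)$ of $p$. So $R/pR\cong H^*(\mathcal F_C;\F)$. By localisation and Poincar\'e duality \cite{AF}, $R$ is a self-dual lattice for the form $\int fg$, where
\[
\textstyle\int f=\sum_\pi f(\pi)\big/\prod\bigl(z(A')-z(A)\bigr)
\]
and the product is over pairs of equal height with $A$ in an earlier segment than $A'$.

We have $R\subseteq\Lambda$. Indeed, fix a cut, and let $P_i(x)=\prod(x-c)$ over the contents of residue $i$ that precede it. These monic polynomials have coefficients in $\Lambda$. The quotient $P_0(x)/P_1(x+1-p)$ is $\prod(x-z(A))$ over the ribbons that precede the cut. Further divisions of monic polynomials give the generators of $R$.

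Put $C'=C\cup B$, so that $\Arr(C')=\Arr(C)$, and set $u=\gamma_{C'}/\gamma_C$. Lemma \ref{W} gives two facts. First, $(f,g)_{C'}=\int\eta fg$ for a unit $\eta\in R$. Second, $u$ lies in $R$, and its reduction modulo $p$ is a unit multiple of $\omega_C$.

\emph{The lattice.} We claim that $\NN\cap V^C=uR$. If a word $\mathbf j$ has a strict descent at $i$, then by \eqref{semi} the map $V_{s_i\mathbf j}\to V_{\mathbf j}$ sending $f$ to $\stt\mapsto f(s_i\stt)$ is induced by an element of $\HH$. Sorting $\bi(C')$ within the segments of $C$ gives $\bi(C)$. So some $h\in\HH$ maps $V_{\bi(C)}$ to $V_{\bi(C')}$, kills the other weight spaces, and induces the identity map $V^C\to V^{C'}$ on functions of arrangements. The same argument with $B$ in place of $C$ shows that $1\in V^{C'}$ belongs to $\NN$. Write $1=\Sigma_{C'}f'$ with $f'\in\NN_{\bi(C')}$, and let $h^*$ be the adjoint of $h$. For all $g\in V^C$,
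\[
(\Sigma_Ch^*f',g)_C=\langle f',hg\rangle=(1,g)_{C'}=(u,g)_C.
\]
Thus $u\in\NN$. Elements of $\Lambda$ act as polynomials in the $X_i$, so $uR\subseteq\NN$. Conversely, let $f\in\NN\cap V^C$. By \eqref{form} and \eqref{int}, $\int\eta(f/u)g=(f,g)_C$ lies in $\Zp$ for every $g\in R$. Hence $f/u\in R$, proving the claim.

Finally $(uf,ug)_C=\int\eta ufg$ for $f,g\in R$, and this form has rank $\rk\omega_C$ modulo $p$.
\end{proof}

\subsection{Finding the label}
The partition $\la$ need not be $p$-regular, so the label of $D$ has still to be determined.

\begin{lem}\label{one}
The skew Specht module of a single ribbon is simple in characteristic $p$.
\end{lem}

\begin{proof}
Rotating a ribbon of height $r$ through a half-turn gives the rim hook of $(p-1)\rho_{r+1}$ of length $pr+1$ that starts in the first row. Removing this hook moves the highest bead to the lowest vacant position on an adjacent runner, and so leaves a $p$-core. By Lemma \ref{core}, the skew module of the hook is simple, over any field of characteristic $p$. Now twist by the automorphism $X_i\mapsto c-X_{m+1-i}$, $s_i\mapsto s_{m-i}$ of $\HH_m$, where $m=pr+1$ and $c$ is a suitable integer.
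\end{proof}

\begin{prop}\label{label}
The partition $\mu$ with $D\cong D^\mu$ can be computed in time polynomial in $|\la|$.
\end{prop}

\begin{proof}
Identify the span of all partitions with the semi-infinite wedge space, and let $E_{ab}$ move a bead from $b$ to $a$ with the usual sign. Then $e_i=\sum_{j\equiv i}E_{j-1,j}$. Put $\iota=-k\bmod p$. The operator $\Xi_r=\sum_{j\equiv\iota}E_{j-pr-1,j}$ is a real root vector of $\widehat{\mathfrak{sl}}_p$, and hence a Lie polynomial in the $e_i$. So we may define $\phi(M)$, for a modular representation $M$, to be the coefficient of $[S^\kappa]$ in $\Xi_{r_1}\cdots\Xi_{r_J}[M]$.

We first show that $\phi(D)\ne0$. The functional $\phi$ involves only words that are concatenations of words with the residue contents of ribbons of heights $r_1,\dots,r_J$. By the proof of Lemma \ref{arr}, the corresponding part of $V$ is a sum of outer tensor products of ribbon modules. By Lemma \ref{one}, these reduce to copies of a single simple module. On that module $\phi$ takes the value $\pm1$, since $\Xi_r$ removes a ribbon of height $r$ with coefficient $\pm1$. The number of copies lying in $L$ is $m_C(D)$ for $C=\{1,\dots,J-1\}$. This is nonzero by Theorem \ref{flag}, because $\omega_C=1$.

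Now allow any $k$, and allow ribbons of height zero. We alternate two operations. Both preserve the property that $D$ is a composition factor of $S^\la$ with $\phi(D)\ne0$.

(i) Suppose there are $a$ ribbons of height zero. They are the only removable boxes of $\la$ of residue $\iota$, and $\Xi_0=e_\iota$. So $a$ is maximal with $e_\iota^aD\ne0$. Delete these ribbons, and replace $D$ by $\tilde e_\iota^aD$.

(ii) Suppose all heights are positive. Apply the reflections $\exp(e_i)\exp(-f_i)\exp(e_i)$ for $i=\iota,\dots,\iota+p-2$ in turn. Up to signs, each exchanges the abacus positions $j-1$ and $j$ for all $j\equiv i$. At each step the partition has no removable box of residue $i$. So by (H3) the reflection sends $[D]$ to $\pm[\tilde f_i^{\max}D]$, and this is a composition factor of the new Specht module. The composite sends $z(A)-1$ to $z(A)+p-2$, and $z(A)+pr$ to $z(A)+pr-1$. It therefore increases $k$ by one, lowers every height by one, and conjugates $\Xi_r$ to plus or minus the new $\Xi_{r-1}$.

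After at most $r_1+1$ rounds $\la$ is a $p$-core, and so is the label of $D$. All the partitions involved have polynomial size. Reversing the crystal operations by the good box rule recovers $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Put $r^{(l)}=1$ and $r^{(i)}=r^{(i+1)}+g_i+1$. Take $d_i$ ribbons of height $r^{(i)}$, and cut after the first $a_i$ of them. Then $\mathcal F_C=\mathcal G$ and $\omega_C=\omega$.

The core $\kappa$ is reached from the empty partition by repeatedly adding all addable boxes of one residue. Every intermediate partition is a core, so the resulting word $\bi_0$ occurs in $S^\kappa$ with multiplicity the product of the factorials of the step sizes. Take $\bi=\bi_0\bi(C)$ and $F=|S_C|\dim S^\kappa_{\bi_0}$, and apply Theorem \ref{flag} and Proposition \ref{label}.
\end{proof}

\section{Simple characters: Encoding tensors}\label{sec:frob}

In this section all integers in the input are written in unary.

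\subsection{Two Vandermonde determinants}
Let $\alpha$ and $\beta$ be lists of $N$ distinct non-negative integers, let $q\ge1$, and let $\Delta$ denote the Vandermonde determinant. Define a functional on $\F[x_1,\dots,x_N,y_1,\dots,y_N]$ by
\begin{equation}\label{Phi}
\Phi(f)=[x^\alpha y^\beta]\ f\,\Delta(x)\Delta(y)\prod_{i,j}(x_i-y_j)^q.
\end{equation}
Let $\varrho(\alpha,\beta,q)$ be the rank of the bilinear form $\Phi(fg)$. It does not depend on the order of either list.

\begin{prop}\label{vand}
One can construct in polynomial time data for Theorem D with $\rk\omega=\varrho(\alpha,\beta,q)$.
\end{prop}

\begin{proof}
Assume that $\alpha$ and $\beta$ are increasing, and take $l=2N$. For $1\le j\le N$, let the $j$th Grassmannian consist of the rank $j$ quotients of $\C^{\beta_j+1}$. Let the $(2N+1-j)$th consist of the rank $j$ subspaces $U_j\subseteq\C^{\alpha_j+1}$. Put $g_N=q$, and $g_i=1$ otherwise.

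Coordinate inclusions and projections give sections of $\Hom(\mathcal S_{i+1},\mathcal Q_i)$ for $i\ne N$. Their common zero scheme $Z$ is defined by $U_1\subset\dots\subset U_N$ and $\mathcal Q_1^*\subset\dots\subset\mathcal Q_N^*$. It is a product of two towers of projective bundles, and it has the expected codimension. Its cohomology is generated by the hyperplane classes $x_j,y_j$, which are restrictions of classes on $\mathcal G$. So $\rk\omega$ is the rank of the form $\int_Zfg\prod(x_i+y_j)^q$. The projective bundle formula, applied at each level, gives $\int_Zf=\pm[x^\alpha y^\beta]f\Delta(x)\Delta(y)$. Now replace $y$ by $-y$.
\end{proof}

\subsection{Programs on the abacus}
When $q$ is a power of $p$, the coefficients in \eqref{Phi} are governed by an abacus with $q$ runners, as in Littlewood's theory of $q$-quotients. We first study the expressions that will arise.

A \emph{program} is a sequence of variables $u_1,u_2,\dots$ with integer exponents $n_1,n_2,\dots$ of sum zero. Each variable is assigned to a \emph{runner}, and each runner has type $x$ or type $y$. Two variables are \emph{linked} if they lie on the same runner or on runners of different types. The \emph{value} of the program is
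\[
[u^n]\prod_{i<j\text{ linked}}(1-u_i/u_j).
\]

\begin{prop}\label{prog}
Let $Z_1,Z_2,\dots$ be sums of variables $t_1,t_2,\dots$, with repetitions allowed. Let $\nu^1,\nu^2,\dots$ be partitions, possibly with trailing zeros, and let $t^m$ be a monomial of degree $E=\sum|\nu^i|>0$. One can construct in polynomial time a program whose value modulo $p$ is
\[
[t^m]\ \textstyle\prod_is_{\nu^i}[Z_i].
\]
The factor $s_\nu[Z]$ is represented by consecutive variables with exponents $-\nu_1,-\nu_2,\dots$ on a $y$-runner of their own. Factors with the same $Z$ may be placed next to each other. The rest of the program depends only on $m$ and the $Z_i$.
\end{prop}

\begin{proof}
We work more generally with products $\prod_{i<j}(1-u_i/u_j)^{a_{ij}}$, where $a_{ij}\in\mathbb Z$, expanded in the ratios $u_i/u_{i+1}$. Call $\sum_ia_{ij}u_i$ the \emph{input} of $u_j$. The positive exponents in our program will sum to $E$, so no ratio occurs in $u^n$ to a power greater than $E$. Fix a power $P>E$ of $p$. Since $(1-u)^P\equiv1-u^P$, the value modulo $p$ depends only on the inputs modulo $P$.

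Suppose that consecutive variables $v_1,\dots,v_a$ have inputs $Z+v_1+\dots+v_{j-1}$, for $1\le j\le a$. By Cauchy's identity they contribute the factor
\begin{equation}\label{cauchy}
\prod_{i<j}(1-v_i/v_j)\sum_\nu s_\nu[-Z]\,s_\nu(v_1^{-1},\dots,v_a^{-1}).
\end{equation}
The coefficient of $v^{-\nu}$ in \eqref{cauchy} is $s_\nu[-Z]$. Also, by orthogonality of Schur polynomials, the product of \eqref{cauchy} with $f[v_1+\dots+v_a]$ has constant term $f[-Z]$, for any symmetric function $f$ of degree at most $a$.

A \emph{run} is a block of $E$ consecutive variables of exponent zero on one runner. Later inputs involve a run only through its sum. Once the required coefficients of all later variables have been extracted, what remains of their factors is a symmetric function of that sum, of degree at most $E$. So we may delete the run and replace its sum by $-Z$ in all later inputs, where $Z$ is the input of its first variable.

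Eliminate the runs from left to right. The \emph{load} of a runner is the sum of its variables so far, after these substitutions. Let $\mathsf X$ and $\mathsf Y$ be the total loads of the runners of each type. A run on an $x$-runner of load $U$ has $Z=\mathsf Y+U$, so it resets that load to $-\mathsf Y$. Likewise a run on a $y$-runner resets its load to $-\mathsf X$.

Choose $K\equiv-1\pmod P$ exceeding the total number of terms in the $Z_i$. Let $\Theta$ consist of a run on a new $y$-runner, then runs on $K$ new $x$-runners, and then a second run on the same $y$-runner. Modulo $P$ it changes $(\mathsf X,\mathsf Y)$ as follows:
\[
(U,U')\longmapsto(U,U'-U)\longmapsto(U',U'-U)\longmapsto(U',0).
\]
It leaves each of the $K$ new $x$-runners with load $U-U'$.

We now build the program, starting from total loads $(0,0)$. For each $i$, put $t_i$ on a new $x$-runner with exponent $m_i$, and apply $\Theta$. The input of $t_i$ is zero, the totals return to $(0,0)$, and $K$ runners now hold $t_i$. To represent $s_\nu[Z]$, use runs to reset one such runner for each term of $Z$. This gives totals $(-Z,0)$. Insert the variables for $\nu$, and for any further factors with this $Z$, and apply $\Theta$ twice. The totals are again $(0,0)$. We never reuse the runners created by these two copies of $\Theta$, so the inserted variables occur in the input of no later block that survives the elimination. By \eqref{cauchy} they contribute $s_\nu[Z]$.
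\end{proof}

\subsection{Matrix product tensors}
A tensor $T\colon\{1,\dots,\sigma\}^\ell\to\F$ is given in \emph{matrix product form} if we are given matrices with
\[
T(j_1,\dots,j_\ell)=G_1(j_1)\cdots G_\ell(j_\ell),
\]
where each $G_1(j)$ is a row and each $G_\ell(j)$ is a column. For $S\subseteq\{1,\dots,\ell\}$, let $\rk_ST$ be the rank of $T$ as a matrix with row index $(j_s)_{s\in S}$ and column index $(j_s)_{s\notin S}$.

\begin{thm}\label{tensor}
Given $T$ in matrix product form, one can construct in polynomial time $\alpha$, $\beta$ and $q$ such that $\varrho(\alpha,\beta,q)=\sum_S\rk_ST$.
\end{thm}

\begin{proof}
For $b\in\{0,\dots,\sigma\}^\ell$ put $T'(b)=\sum_jT(j)\prod_s\binom{j_s}{b_s}$. The matrix $\binom jb$ has rank $\sigma$ over $\F$, so $\rk_ST'=\rk_ST$ for all $S$.

\emph{Step 1: $T'$ as a coefficient.} Introduce variables $t_{s,1},\dots,t_{s,\sigma}$ with sum $Z_s$ and product $\Pi_s$. Introduce also a variable $v_{s-1,a}$ for each row index $a$ of $G_s$. Set
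\[
P_s=\sum_{j,a,a'}G_s(j)_{aa'}\ v_{s-1,a}\prod_{c\ne a'}v_{s,c}\ \cdot\ \frac{\Pi_s^\sigma}{t_{s,1}^{\sigma-j+1}t_{s,2}\cdots t_{s,j}}.
\]
This is a homogeneous polynomial. For the partition $\nu(b)=(\sigma^b,(\sigma-1)^{\sigma-b})$ we have $s_{\nu(b)}[Z_s]=\Pi_s^{\sigma-1}s_{(1^b)}[Z_s]$. A monomial of degree $\sigma$ involving exactly $j$ variables has coefficient $\binom jb$ in $s_{(1^b)}s_{(\sigma-b)}$. Therefore
\begin{equation}\label{coef}
T'(b)=\Bigl[\prod_s\Pi_s^{2\sigma-1}\prod_{s,a}v_{s,a}\Bigr]\ \prod_sP_s\ s_{\nu(b_s)}[Z_s]\ s_{(\sigma-b_s)}[Z_s].
\end{equation}

\emph{Step 2: products of linear forms.} Multiply $P_s$, and the monomial being extracted, by a power of a new variable so that the degree of $P_s$ becomes a power $Q$ of $p$. Write the result as $\sum_j\xi_j\prod_{i=1}^Qw_{ji}$, with scalars $\xi_j\in\F$ and variables $w_{ji}$. For new variables $a_j$ we have $(\sum\xi_ja_j)^Q=\sum\xi_ja_j^Q$, and so
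\[
\sum_j\xi_j\prod_iw_{ji}=\Bigl[\prod_ja_j^Q\Bigr]\ \Bigl(\sum_j\xi_ja_j\Bigr)^{Q}\prod_{j,i}(a_j+w_{ji}).
\]
Every linear form over $\F$ is $s_{(1)}[Z]$ for some sum of variables $Z$. Thus Proposition \ref{prog} applies to \eqref{coef}, and gives programs with values $T'(b)$. We call the runners that represent $\nu(b_s)$ and $(\sigma-b_s)$ the $s$th \emph{long} and \emph{short} runners. Their $\sigma+1$ variables are consecutive, and we call them \emph{active}.

\emph{Step 3: bead positions.} Append variables of exponent zero, first on $x$-runners and then on $y$-runners, until there are $q$ runners of each type with $H$ variables on each. Here $q$ is a power of $p$ and $H>\sigma$. This does not change the value. Put $N=qH$.

Define the \emph{level} of $u_i$ to be the number of later variables linked to it, minus $n_i$. With $z_i=u_i^{-1}$, the value is
\begin{equation}\label{level}
\Bigl[\prod_iz_i^{{\rm level}(u_i)}\Bigr]\prod_{i<j\text{ linked}}(z_i-z_j).
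\end{equation}
The levels are non-negative and strictly decrease along each runner. This needs checking only at a variable of positive exponent, and such a variable is followed by a run of $E$ variables of the other type.

Number the runners of each type $0,\dots,q-1$, so that the $s$th long and short runners have numbers $2s-1$ and $2s-2$. Give each variable the \emph{position} $q\cdot(\text{level})+(\text{runner number})$. Let $\alpha$ and $\beta(b)$ list the positions of the variables of types $x$ and $y$.

Only the levels of the active variables depend on $b$. Suppose that $w$ variables of type $x$ follow the $s$th active block. Then the levels in that block are
\[
w+H+\sigma-1-i\qquad(0\le i\le\sigma),
\]
and the one with $i=b_s$ lies on the short runner. Move that bead to the long runner by raising its position by one. Doing this for every $s$ gives a set $\beta$ of distinct positions, which is independent of $b$.

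\emph{Step 4: the functional $\Phi$.} In characteristic $p$ the last product in \eqref{Phi} is $\prod(x_i^q-y_j^q)$. Laplace expansion gives
\[
\Delta(y)=\sum\pm\prod_{r=0}^{q-1}\Bigl(\Delta(y_i^q:i\in I_r)\prod_{i\in I_r}y_i^r\Bigr),
\]
summed over ordered partitions $(I_0,\dots,I_{q-1})$ of the indices into sets of size $H$. The same holds for $\Delta(x)$. So a coefficient of $\Delta(x)\Delta(y)\prod(x_i-y_j)^q$ vanishes unless the exponents of each type are distinct, with exactly $H$ in each class modulo $q$. By \eqref{level}, the coefficient at $(\alpha,\beta(b))$ is $\pm T'(b)$. If we order the variables so that those on the $s$th pair of runners are consecutive, we see that the sign is a product of signs each depending on a single $b_s$.

The exponents of a program sum to zero, so $\Phi$ is supported in degree $\ell$. The set $\beta$ has $H+1$ beads on each of the $\ell$ long runners. Hence a monomial on which $\Phi$ is nonzero must lower exactly one bead on each long runner by one position, and do nothing else. An inactive bead on a long runner has level at most $H-\sigma-1$, and that level is already occupied on the short runner. So each lowered bead is active.

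It follows that $\Phi$ is multilinear in $\ell$ groups of $\sigma+1$ variables, and that its coefficient tensor is $T'$ up to the signs above. A monomial with one variable from each group in $S$ pairs only with monomials having one variable from each of the other groups. The form $\Phi(fg)$ therefore has rank $\sum_S\rk_ST'$.
\end{proof}

\section{Simple characters: Polynomial space}\label{sec:main}

\begin{lem}\label{upper}
Both $\dim D^\mu_\bi$ and $d_{\la\mu}$ are computable in polynomial space.
\end{lem}

\begin{proof}
Let $P$ be the least power of $p$ with $P\ge n!$. On the permutation module $M^\mu$, the projection onto the weight $\bi$ is $\prod_j(1-(X_j-i_j)^{(p-1)P})$. The number $\dim D^\mu_\bi$ is the rank of the matrix of inner products between polytabloids and projected polytabloids \cite{J}. By (H1), the $d_{\la\mu}$ form the unique solution of the linear system obtained by taking formal characters in \eqref{dec}.

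All these matrices have size at most exponential in a polynomial in $n$. Iterated products, ranks over $\F$, and solutions of rational linear systems are computable in space polylogarithmic in the size of the input \cite{BGH,Mul}.
\end{proof}

\begin{lem}\label{TM}
Let $\mathcal L\in\PSPACE$. From a word $x$ one can construct in polynomial time tensors $T_0,T_1$ in matrix product form, each with an even number $\ell$ of indices, such that for $S=\{1,3,\dots,\ell-1\}$,
\[
\rk_ST_1-\rk_ST_0=\begin{cases}0&\text{if }x\in\mathcal L,\\1&\text{if }x\notin\mathcal L.\end{cases}
\]
\end{lem}

\begin{proof}
Take a deterministic one-tape machine for $\mathcal L$, and encode its configurations on input $x$ as words in $\Gamma^m$, with $m$ polynomial in $|x|$. Its transition map extends to a map $\psi_0\colon\Gamma^m\to\Gamma^m$ in which each output letter depends on three consecutive input letters. We may assume that there is a unique accepting configuration, and that $\psi_0$ fixes it. Let $\psi_1$ agree with $\psi_0$, except that it sends the accepting configuration to the initial one.

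Put $T_i(a_1,b_1,\dots,a_m,b_m)=\delta_{b,a}-\delta_{b,\psi_i(a)}$. Conditions on boundedly many consecutive letters have matrix product forms of bounded size, and sums are formed using block matrices. As $T_1-T_0$ has at most two nonzero entries, both tensors have the required form.

The kernel of the matrix $(T_i(a,b))$ consists of the functions that are constant on the connected components of the graph of $\psi_i$. Passing from $\psi_0$ to $\psi_1$ merges two components exactly when $x\notin\mathcal L$.
\end{proof}

It remains to isolate one term of the sum in Theorem \ref{tensor}. Given $T$ and positive integers $K=(K_1,\dots,K_{\ell-1})$, define $T^K$ as follows. For each $s$, enlarge both the $s$th and the $(s+1)$th index by a component in $\{1,\dots,K_s\}$, and multiply $T$ by the indicator that these two components agree. After padding with zeros to a common alphabet, this is again in matrix product form. Let $\partial S$ be the set of $s$ such that exactly one of $s,s+1$ lies in $S$. Rank is multiplicative under tensor products of matrices, so
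\begin{equation}\label{interp}
\sum_S\rk_ST^K=\sum_S\rk_ST\prod_{s\in\partial S}K_s.
\end{equation}
The coefficient of $K_1\cdots K_{\ell-1}$ is $2\rk_{\{1,3,\dots,\ell-1\}}T$.

\begin{proof}[Proof of Theorem A]
The upper bound is Lemma \ref{upper}. By Theorem \ref{tensor}, Proposition \ref{vand} and Theorem D, a single value $\dim D^\mu_\bi$ determines the left side of \eqref{interp}. Evaluate it at $K=(j,\dots,j)$ for $j=1,\dots,\ell$, and interpolate to find the coefficient of $j^{\ell-1}$. Doing this for the two tensors of Lemma \ref{TM} decides whether $x\in\mathcal L$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $d_{\la\mu}\in\GapP^O$. The submatrix $\mathbf d$ of the decomposition matrix with $p$-regular rows is unitriangular for the dominance order \cite{J}, in which every chain has length at most $n^2$. So the entries of $\mathbf d^{-1}=\sum_{j=0}^{n^2}(1-\mathbf d)^j$ lie in $\GapP^O$.

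The number $m_C(S^\nu)$ counts the chains of partitions from $\kappa$ to $\nu$ whose steps add boxes as prescribed by the constant blocks of $\bi(C)$. It therefore lies in $\sP$. Hence $m_C(D^\mu)=\sum_\nu(\mathbf d^{-1})_{\mu\nu}m_C(S^\nu)$ lies in $\GapP^O$. By Theorem \ref{flag}, so does
\[
\rk\omega_C=\sum_\mu d_{\la\mu}\,m_B(D^\mu)\,m_C(D^\mu).
\]
By Proposition \ref{vand} and Theorem \ref{tensor}, the same is true of \eqref{interp}. Its coefficient of $K_1\cdots K_{\ell-1}$ is the alternating sum of its values over $K\in\{1,2\}^{\ell-1}$. For every $\mathcal L\in\PSPACE$, Lemma \ref{TM} now gives a function $f\in\GapP^O$ that equals $0$ on $\mathcal L$ and $2$ elsewhere. Then $1-\binom f2$ is the indicator of $\mathcal L$, and so $\mathcal L\in\SPP^O$.

Conversely, suppose that $\PSPACE=\SPP$. By Lemma \ref{upper}, the $j$th binary digit of $d_{\la\mu}$ is a $\GapP$ function of $(\la,\mu,j)$. Since $d_{\la\mu}\le n!$, summing polynomially many digits shows that $d_{\la\mu}\in\GapP$.
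\end{proof}

\begin{proof}[Proof of Corollary C]
Ordinary character values lie in $\GapP$ by the Murnaghan--Nakayama rule. After multiplication by $2\cdot n!$, the Kronecker coefficients and the coefficients $sg$ and $ag$ become signed sums over $S_n$ of products of character values. All of them are therefore computable in polynomial time with a $\sP$ oracle. Theorem B gives $\PSPACE\subseteq\SPP^{\sP}\subseteq\PP^{\PP}\subseteq\PSPACE$.
\end{proof}

\begin{rem}
Taking the decomposition numbers themselves as the oracle in Theorem B shows that they are complete for $\PSPACE$ under $\SPP$ reductions. We have obtained hardness under polynomial-time reductions only for formal characters, and we do not know whether it holds for the individual numbers $d_{\la\mu}$.
\end{rem}

\end{document}
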